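\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\car}{\mathbf 1}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Lip}{{\rm Lip}_\eps}
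\newcommand{\HS}{{\rm HS}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\sko}{\boldsymbol\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp fluctuation theorems for the averaging process]{Sharp fluctuation theorems for the averaging process:\\ rough profiles and optimal Berry--Esseen bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sau proved that the averaging process on the discrete torus $\T^d_\eps$, started from a $C^2$ profile, has Gaussian fluctuations of size $\eps^{d/2+1}$ in $H^{-\alpha}$, $\alpha>3+d/2$. We determine the range of validity of this theorem and its rate. Convergence holds for every profile in $H^\beta$, $\beta\in[0,1]$, and every $\alpha>d/2+1-\beta$. This threshold cannot be lowered, and the limit does not exist for profiles outside $L^2$. For Lipschitz data, nondegenerate linear statistics are within Kolmogorov distance $O(\eps^{d/2+1})$ of a Gaussian law. For smooth data, they are within $O(\eps^{2\wedge(d/2+1)})$ of their limit. We prove matching lower bounds for both rates. The upper bounds come from a Berry--Esseen inequality which holds on every finite graph, with a constant depending only on the maximal degree. Its proof rests on uniform bounds for all moments of the discrete gradients.
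\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, model and main results}

In the averaging process, each vertex of a graph carries a real number. Edges are selected at Poisson times, and the two numbers on the selected edge are replaced by their mean. Since the account of Aldous and Lanoue \cite{AL}, most work on this model has concerned the time needed to reach the flat state; see, e.g., \cite{CDSZ,QS,CQS,YZ}. On lattices, the process concentrates around the solution of the heat equation \cite{Sau1,Eide}.

The fluctuations around that solution were identified by Sau \cite{Sau2}. On the torus of mesh $\eps$ they have size $\eps^{d/2+1}$, which is smaller by a factor $\eps$ than in the usual conservative particle systems, and they converge to the solution of a linear SPDE. The theorem of \cite{Sau2} gives no rate. It requires a $C^2$ initial profile, and it holds in a Sobolev space three derivatives weaker than the regularity of the limit. Its proof uses only second moments of the discrete gradients, and the control of higher moments is left open there.

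Later work has gone in a different direction. Drillick and Parekh \cite{DP} prove Gaussian limits for a large class of random walks in space-time random environments. For a model like ours, their normalization in the diffusive window is $\eps^{-d/2}$, under which the fields studied here vanish. Drillick, Parekh and Sau \cite{DPS} derive the KPZ equation from the averaging process on $\Z$ in a moderate deviation window. Rates of normal approximation are known for related models. Gess and Konarovskyi \cite{GK} obtain the rate $\eps^{1\wedge(d/2)}$ for smooth functionals of the symmetric exclusion process, and there are many such estimates in uniformly elliptic homogenization, e.g., \cite{DGO,DO}. For the averaging process, we are not aware of any earlier rate.

In this article we bound all moments of the gradients, on any graph of bounded degree. We then use these bounds to sharpen the theorem of \cite{Sau2} in three respects: the class of initial profiles, the topology, and the rate.

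\subsection{Averaging process}
Let $G=(V,E)$ be a finite simple graph whose degrees are at most $\kappa$. Orient the edges arbitrarily and set $\chi_e\coloneqq\car_y-\car_x$ for $e=(x,y)$. We write $\ip\cdot\cdot$ and $|\cdot|$ for the unnormalized Euclidean product and norm on $\R^V$ and $\R^E$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. With $*$ denoting transposition, define
\[
\nabla v(e)\coloneqq\ip{\chi_e}{v},\qquad \Delta\coloneqq-\nabla^*\nabla,\qquad P_t\coloneqq\ee^{t\Delta/2},\qquad J_e\coloneqq I-\tfrac12\,\chi_e\otimes\chi_e .
\]
The matrix $J_e$ averages over the edge $e$. It is both a stochastic matrix and an orthogonal projection. Let $N=(N_t(e))_{t\ge0,\,e\in E}$ be independent Poisson processes of rate one. Let $K_{s,t}$ be the product of the $J_e$ over the marks of $N$ in $(s,t]$, with later marks on the left, and put $K_t\coloneqq K_{0,t}$. The \emph{averaging process} started from a deterministic $u_0\in\R^V$ is $u_t\coloneqq K_tu_0$. We write $X^\circ\coloneqq X-\E X$ for centered variables. Since $\E K_t=P_t$, we have $u_t^\circ=u_t-P_tu_0$.

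Our main example is $G=\T^d_\eps$, the nearest-neighbor lattice of mesh $\eps$ in $\T^d=(\R/\Z)^d$, where $\eps^{-1}\ge3$ is an integer. Its edges are oriented along the coordinate directions. In this case we set $u^\eps_t\coloneqq u_{t/\eps^2}$, and the fluctuation field of \cite{Sau2} is
\begin{equation}\label{eq:field}
\cY^\eps_t(f)\coloneqq\eps^{-(d/2+1)}\,\eps^d\sum_{x\in\T_\eps^d}\big(u^\eps_t(x)-\E u^\eps_t(x)\big)f(x)=\eps^{d/2-1}\ip{f}{u^\circ_{t/\eps^2}}.
\end{equation}

\subsection{Nonequilibrium fluctuations}
We first describe the limit. Let $\psi(r)\coloneqq1-\cos(2\pi r)$, and define two $d\times d$ matrices by
\begin{equation}\label{eq:QA}
\mathsf Q_{ij}\coloneqq\frac12\int_{\T^d}\frac{\psi(x^i)\,\psi(x^j)}{\psi(x^1)+\dots+\psi(x^d)}\,\dd x,\qquad \mathsf A\coloneqq(I-\mathsf Q)^{-1}.
\end{equation}
The rows of $\mathsf Q$ sum to $1/2$, so $\mathsf A$ exists and has positive entries. In the notation of \cite{Sau2}, $\mathsf A_{ii}=1+\mathfrak a$ and $\mathsf A_{ij}=(1-\mathfrak a)/(d-1)$ for $i\ne j$. Let $\mathsf P_t$ be the semigroup of $\frac12\sum_i\partial_i^2$ on $\T^d$, and let $\xi^{ij}$ be independent standard space-time white noises. Given $\rho_0\in L^2(\T^d)$, set $\rho_t\coloneqq\mathsf P_t\rho_0$ and
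\begin{equation}\label{eq:limit}
\cY_t(f)\coloneqq\frac12\sum_{i,j=1}^d\sqrt{\mathsf A_{ij}}\int_0^t\!\int_{\T^d}\partial_i\mathsf P_{t-s}f(x)\,\partial_j\rho_s(x)\,\xi^{ij}(\dd s,\dd x).
\end{equation}
This is the mild solution of the SPDE in \cite{Sau2}. For $m\in\Z^d$, let $\phi_m(x)\coloneqq\ee^{2\pi{\rm i}m\cdot x}$. The space $H^\alpha=H^\alpha(\T^d)$ consists of the distributions $Y$ with $\|Y\|^2_{H^\alpha}\coloneqq\sum_m(1+|m|^2)^\alpha|Y(\phi_m)|^2<\infty$, and $\cD$ denotes Skorokhod space. The result we improve is the following.

\begin{known}[{\cite[Theorem 1]{Sau2}}]
If $\rho_0\in C^2(\T^d)$, $u_0^\eps=\rho_0|_{\T^d_\eps}$ and $\alpha>3+d/2$, then $\cY^\eps\Rightarrow\cY$ in $\cD([0,\infty);H^{-\alpha})$ as $\eps\to0$, and $\cY$ is continuous in $H^{-\alpha}$.
\end{known}

For rough profiles, let $\Pi_\eps\rho_0(x)$ be the average of $\rho_0$ over the cube of side $\eps$ centered at $x\in\T^d_\eps$. The discrete Sobolev norms are $\|v\|^2_{\beta,\eps}\coloneqq\eps^d\ip{v}{(I-\eps^{-2}\Delta)^\beta v}$.

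\begin{theorem}[Fluctuations from rough profiles]\label{th:flu}
Let $\beta\in[0,1]$ and $\rho_0\in H^\beta$, and assume that $\|u^\eps_0-\Pi_\eps\rho_0\|_{\beta,\eps}\to0$. Then $\cY^\eps\Rightarrow\cY$, with a continuous limit,
\begin{enumerate}[\rm(a)]
\item in $\cD([0,\infty);H^{-\alpha})$, for every $\alpha>d/2+1-\beta$;
\item in $\cD([t_0,\infty);H^{-\alpha})$, for every $\alpha>d/2$ and $t_0>0$.
\end{enumerate}
These conditions are sharp in the following sense.
\begin{enumerate}[\rm(a),start=3]
\item If $\alpha<d/2+1-\beta$, there is $\rho_0\in H^\beta$ such that $\sup_{t\le1}\|\cY_t\|_{H^{-\alpha}}=\infty$ a.s. If $\rho_0$ is not constant and $t>0$, then $\cY_t\notin H^{-d/2}$ a.s. If $\rho_0$ is a distribution outside $L^2$, the integrand in \eqref{eq:limit} is not square integrable for any $t>0$ and $f=\phi_m$, $m\ne0$.
\end{enumerate}
\end{theorem}

The data of \cite{Sau2} satisfy the assumption with $\beta=1$. For them, the condition $\alpha>3+d/2$ is therefore replaced by $\alpha>d/2$, which is necessary. For $\beta<1$, we do not decide the endpoint $\alpha=d/2+1-\beta$ in (a).

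We now turn to rates. Let $\dK(X,Y)\coloneqq\sup_{r\in\R}|\P(X\le r)-\P(Y\le r)|$, let $Z$ be a standard Gaussian variable, and put $\Lip(v)\coloneqq\eps^{-1}\max_e|\nabla v(e)|$.

\begin{theorem}[Optimal rates]\label{th:rate}
Let $F^\eps\coloneqq\sum_{k=1}^\ell\cY^\eps_{t_k}(f_k)$ and $\sigma_\eps\coloneqq\|F^\eps\|_2$.
\begin{enumerate}[\rm(a)]
\item There is $C=C(d)$ such that, for all $u_0^\eps$, $t_k$ and $f_k$ with $\sigma_\eps>0$,
\[
\dK(F^\eps/\sigma_\eps,Z)\le C\,\eps^{d/2+1}\,\sigma_\eps^{-2}\,\Lip(u_0^\eps)^2\Big(\sum_k\Lip(f_k)\Big)^2 .
\]
\item Fix $t_k\ge0$ and $\rho_0,f_k\in C^\infty(\T^d)$, and let $u_0^\eps=\rho_0|_{\T_\eps^d}$. If $F^0\coloneqq\sum_k\cY_{t_k}(f_k)$ has positive variance, then
\[
\dK(F^\eps,F^0)=O(\eps^{2\wedge(d/2+1)}).
\]
\item Both rates are attained. Let $\rho_0=f=\cos(2\pi x^1)$, $u_0^\eps=\rho_0|_{\T_\eps^d}$ and $t>0$. There is $c>0$ such that, for all small $\eps$,
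\[
\max_{s\in\{t,2t\}}\dK\Big(\frac{\cY^\eps_s(f)}{\|\cY^\eps_s(f)\|_2},Z\Big)\ge c\,\eps^{d/2+1},\qquad
\max_{s\in\{t,2t\}}\dK\big(\cY^\eps_s(f),\cY_s(f)\big)\ge c\,\eps^{2\wedge(d/2+1)} .
\]
\end{enumerate}
\end{theorem}

The order $\eps^{d/2+1}$ is the inverse square root of the number of updates in a unit of macroscopic time. In particular, there is no logarithmic correction.

\subsection{Estimates on graphs of bounded degree}
The main estimates do not use the geometry of the torus. For $v\in\R^V$, set
\[
L(v)\coloneqq\sup_{t\ge0}\,\max_{e\in E}|\nabla P_tv(e)| .
\]
On the torus, $P_t$ commutes with translations, so $L(v)=\eps\,\Lip(v)$.

\begin{theorem}[Berry--Esseen inequality]\label{th:BE}
There is $C=C(\kappa)$ such that every $F=\sum_{k=1}^\ell\ip{f_k}{u^\circ_{t_k}}$ with $\sigma\coloneqq\|F\|_2>0$ satisfies
\[
\dK(F/\sigma,Z)\le C\,\sigma^{-2}\,L(u_0)^2\Big(\sum_kL(f_k)\Big)\Big(\sum_k|f_k|\Big).
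\]
\end{theorem}

We endow $\bbY_t\coloneqq[0,t]\times E$ with the product of Lebesgue and counting measure, denoted by $\dd z$ for $z=(s,e)$.

\begin{theorem}[Discrete gradients]\label{th:grad}
For all $p\in[2,\infty)$, $t\ge0$, $e\in E$ and $v\in\R^V$,
\begin{equation}\label{eq:moments}
\|\nabla u_t(e)\|_p\le C(p,\kappa)\,L(u_0),\qquad \|\ip{v}{u^\circ_t}\|_p\le C(p,\kappa)\,L(u_0)\,|v| .
\end{equation}
Moreover, for every bounded measurable $g:\bbY_t\to\R$,
\begin{equation}\label{eq:var}
\Var(\varGamma_t(g))\le C(\kappa)\,L(u_0)^4\,\|g\|^2_{L^2(\bbY_t)},\quad\text{where}\quad\varGamma_t(g)\coloneqq\int_0^t\sum_eg_s(e)\,(\nabla u_s(e))^2\,\dd s .
\end{equation}
\end{theorem}

\begin{remark}
After diffusive rescaling, \eqref{eq:var} shows that the space-time averages of squared gradients in \cite[Theorem 2]{Sau2} have variance $O(\eps^{d+2})$ for Lipschitz profiles. The bound in \cite[Theorem 3]{Sau2}, which needs only a bounded profile, is $O(\eps^\gamma)$ for $\gamma<d^2/(2d+4)$.
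\end{remark}

\subsection{Proof ideas and techniques}
From \cite{Sau2} we take the mild formulation and the renewal equation for second moments of gradients; see also \cite{BB,Sau1}. That equation can be solved because its kernel has mass $1/2$. For large $p$, the constant in the martingale inequality destroys this margin.

We find a small parameter elsewhere. Write $\nabla u_t(e)=\ip{w}{u_{t-T}}$, where $w=K^*_{t-T,t}\chi_e$ is a dipole averaged backwards for a time $T$. This vector is independent of $u_{t-T}$. Its norm is bounded by $\sqrt2$ and tends to zero in probability as $T\to\infty$, so it is small in every $L^p$. The unknown moment can then be absorbed into the left-hand side. Absorption arguments of this kind are common in quantitative homogenization \cite{GO}. We also use an annealed version of Meyers' perturbation argument \cite{Mey}, in the spirit of \cite{DO}.

For Theorem \ref{th:BE} we use the Malliavin--Stein method on Poisson space \cite{PSTU}. Our form of it adapts \cite[Theorem 1.12]{LPY}, which rests on an idea of \cite{SZ}, by using the It\^o integrand of $F$ as in \cite{HNV}. The effect of one extra update on $F$ is the product of the gradient of the forward process and that of an independent backward process. We estimate the resulting variance through energy inequalities only. This avoids the logarithms caused by summing pointwise kernel bounds, and it is the reason the proof works on any graph.

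For the lower bounds, we cut the trajectory at its midpoint and show that the third moment cannot be small at both times $t$ and $2t$. Theorem \ref{th:flu} follows from a maximal inequality for each Fourier mode, combined with \cite[Theorem 1]{Sau2} for trigonometric polynomials. The other three theorems do not use that result.

\subsection{Structure of the paper}
Section \ref{sec:grad} proves \eqref{eq:moments} and two related estimates, and Section \ref{sec:var} proves \eqref{eq:var}. Theorems \ref{th:BE}, \ref{th:rate} and \ref{th:flu} are proved in Sections \ref{sec:BE}, \ref{sec:rate} and \ref{sec:flu}, in this order. The Appendix contains a computation on the random walk kernel.

\section{Discrete gradients}\label{sec:grad}

In Sections \ref{sec:grad}--\ref{sec:BE}, the constants $C$ depend only on $\kappa$ and on the exponent $p$, unless stated otherwise. Let $(\cF_t)$ be the filtration of $N$, and set
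\[
\bar N_t(e)\coloneqq N_t(e)-t,\qquad \eta_t\coloneqq\nabla u_{t^-},\qquad I_k\coloneqq(k,k+1].
\]
At a fixed time, $\eta_t=\nabla u_t$ a.s. Since the $J_e$ are symmetric, reversing time in $N$ shows that $(K^*_{t-r,t})_{r\in[0,t]}$ and $(K_r)_{r\in[0,t]}$ have the same finite-dimensional distributions.

\subsection{Mild formulation and energy estimates}
The process solves $\dd u_t=-\frac12\sum_e\chi_e\,\eta_t(e)\,\dd N_t(e)$. Compensating $N$ and using Duhamel's formula, we get
\begin{equation}\label{eq:mild}
u^\circ_t=-\frac12\int_0^t\sum_eP_{t-s}\chi_e\;\eta_s(e)\,\dd\bar N_s(e).
\end{equation}
Put $q_r(e,e')\coloneqq\frac14\ip{\chi_e}{P_r\chi_{e'}}^2$, which is symmetric in $e,e'$. The It\^o isometry gives the renewal equation of \cite{Sau2}:
\begin{equation}\label{eq:renewal}
\E[\eta_t(e)^2]=(\nabla P_tu_0(e))^2+\int_0^t\sum_{e'}q_{t-s}(e,e')\,\E[\eta_s(e')^2]\,\dd s .
\end{equation}

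\begin{lemma}
For all $v\in\R^V$, $e\in E$, $T>0$ and $p\ge2$,
\begin{gather}
\int_0^\infty|\nabla P_tv|^2\,\dd t\le|v|^2,\qquad \int_0^\infty\E|\nabla K_tv|^2\,\dd t\le2|v|^2,\label{eq:energy}\\
\int_0^\infty\sum_{e'}q_t(e,e')\,\dd t\le\frac12,\qquad\int_0^\infty|P_t\chi_e|^2\,\dd t\le1,\label{eq:mass}\\
\sum_{k\ge0}\sum_{e'}\sup_{t\in[k,k+1]}(\nabla P_tv(e'))^2\le C|v|^2,\label{eq:sup}\\
\big\||K_T\chi_e|\big\|_p\le\sqrt2\,T^{-1/p}.\label{eq:dipole}
\end{gather}
Moreover, if $j\in L^2(\bbY_t)$ and $y_s\coloneqq\int_s^tP_{r-s}\nabla^*j_r\,\dd r$, then
\begin{equation}\label{eq:maxreg}
\|\nabla y\|_{L^2(\bbY_t)}\le2\|j\|_{L^2(\bbY_t)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{\dd}{\dd t}|P_tv|^2=-|\nabla P_tv|^2$. From $|J_ev|^2=|v|^2-\frac12(\nabla v(e))^2$ we get the identity of \cite{AL},
\begin{equation}\label{eq:AL}
\tfrac{\dd}{\dd t}\,\E|K_tv|^2=-\tfrac12\,\E|\nabla K_tv|^2 .
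\end{equation}
These two identities prove \eqref{eq:energy}. The choice $v=\chi_e$, for which $|v|^2=2$, gives the first bound in \eqref{eq:mass}. For the second, note that $\chi_e$ lies in the range of $\nabla^*$, which is also the range of $\Delta$. If $-\Delta y=\chi_e$, the integral equals $\ip{\chi_e}{y}$. Since $\ip{\chi_e}{y}=|\nabla y|^2\ge\ip{\chi_e}{y}^2$, it is at most $1$.

For \eqref{eq:sup}, use $\sup_{[k,k+1]}h^2\le\int_k^{k+1}(2h^2+\dot h^2)$ with $h(t)=\nabla P_tv(e')$. Then apply \eqref{eq:energy} to $v$ and to $\Delta v$, recalling that $|\Delta v|\le2\kappa|v|$.

Next, \eqref{eq:mild} gives
\[
\E|K_T\chi_e|^2=|P_T\chi_e|^2+\frac14\int_0^T\sum_{e'}|P_{T-s}\chi_{e'}|^2\,\E\big[(\nabla K_s\chi_e(e'))^2\big]\,\dd s .
\]
By \eqref{eq:energy} and \eqref{eq:mass}, the integral of this expression over $T\in(0,\infty)$ is at most $1+\frac14\cdot4=2$. It is non-increasing in $T$, so $\E|K_T\chi_e|^2\le2/T$. Together with $|K_T\chi_e|\le\sqrt2$, this proves \eqref{eq:dipole}.

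Finally, $\frac{\dd}{\dd s}|y_s|^2=|\nabla y_s|^2-2\ip{\nabla y_s}{j_s}$ and $y_t=0$. Integrating over $[0,t]$ and using the Cauchy--Schwarz inequality gives \eqref{eq:maxreg}.
\end{proof}

\begin{lemma}\label{lem:BDG}
Let $p\ge2$, and let $h$ be a bounded predictable process with values in a Euclidean space. Then, with $C$ depending only on $p$,
\begin{align}
\Big\|\sup_t\Big|\int_0^t\sum_eh_s(e)\,\dd\bar N_s(e)\Big|\Big\|_p^2
&\le C\sum_k\Big(\int_{I_k}\E\Big[\Big(\sum_e|h_s(e)|^2\Big)^{p/2}\Big]\dd s\Big)^{2/p}\label{eq:BDG1}\\
&\le C\sum_{k,e}\Big(\int_{I_k}\E|h_s(e)|^p\,\dd s\Big)^{2/p}\eqqcolon C\|h\|^2_{\mathcal X_p}.\label{eq:BDG2}
\end{align}
\end{lemma}

\begin{proof}
The maximal inequality for compensated Poisson integrals in Hilbert spaces (see \cite{MR}) bounds the left-hand side by
\[
C\Big\|\int_0^\infty\sum_e|h_s(e)|^2\,\dd s\Big\|_{p/2}+C\Big(\E\int_0^\infty\sum_e|h_s(e)|^p\,\dd s\Big)^{2/p}.
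\]
Split time into the intervals $I_k$. For the first term, use Minkowski's inequality in $k$ and Jensen's inequality on $I_k$. For the second, use $\sum_e|h|^p\le(\sum_e|h|^2)^{p/2}$ and the subadditivity of $r\mapsto r^{2/p}$. This gives \eqref{eq:BDG1}, and Minkowski's inequality in $L^{p/2}(\Omega\times I_k)$ gives \eqref{eq:BDG2}.
\end{proof}

\subsection{Higher moments of discrete gradients}

\begin{proof}[Proof of \eqref{eq:moments}]
Let $M\coloneqq\sup_{t,e}\|\nabla u_t(e)\|_p$. This is finite, being at most $2\max_x|u_0(x)|$. By \eqref{eq:mild}, \eqref{eq:BDG2} and \eqref{eq:sup}, there is $C_1=C_1(p,\kappa)$ such that
\begin{equation}\label{eq:white}
\|\ip{v}{u_t^\circ}\|_p\le C_1M\,|v|,\qquad t\ge0,\ v\in\R^V .
\end{equation}
It therefore suffices to prove $M\le CL(u_0)$. Fix $T=T(p,\kappa)$ with $C_1\sqrt2\,T^{-1/p}\le\frac12$.

The matrix $K_r$ is stochastic and has mean $P_r$. By Jensen's inequality,
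\[
\E|K_rv(x)-v(x)|^p\le\sum_yP_r(x,y)\,|v(y)-v(x)|^p .
\]
The random walk with semigroup $P_r$ jumps along edges, at total rate at most $\kappa/2$. Hence there is $C_2=C_2(p,\kappa,T)$ such that
\begin{equation}\label{eq:short}
\|\nabla K_rv(e)\|_p\le C_2\max_{e'}|\nabla v(e')|,\qquad r\le T .
\end{equation}
In particular, $\|\nabla u_t(e)\|_p\le C_2L(u_0)$ for $t\le T$. For $t>T$, let $w\coloneqq K^*_{t-T,t}\chi_e$ and write
\[
\nabla u_t(e)=\nabla K_{t-T,t}P_{t-T}u_0(e)+\ip{w}{u^\circ_{t-T}} .
\]
By \eqref{eq:short}, the first term has $L^p$-norm at most $C_2L(u_0)$. The vector $w$ is independent of $u_{t-T}$ and has the law of $K_T\chi_e$. Applying \eqref{eq:white} conditionally on $w$, and then \eqref{eq:dipole}, we obtain
\[
\|\ip{w}{u^\circ_{t-T}}\|_p\le C_1M\,\big\||w|\big\|_p\le M/2 .
\]
Thus $M\le C_2L(u_0)+M/2$, which proves the claim.
\end{proof}

\subsection{Technical estimates}
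The first lemma improves the stochastic integrability in \eqref{eq:energy}. It will be used in Section \ref{sec:BE}.

\begin{lemma}\label{lem:meyers}
There is $p_0=p_0(\kappa)>2$ such that, for all $v\in\R^V$,
\[
\int_0^\infty\sum_e\|\nabla K_tv(e)\|^2_{p_0}\,\dd t\le C|v|^2 .
\]
\end{lemma}

\begin{proof}
We restrict all processes to $(0,n]$ with $n\in\N$; no constant will depend on $n$. For predictable $h$, define the predictable process
\[
(\mathcal Sh)_t(e)\coloneqq-\frac12\int_{(0,t)}\sum_{e'}\nabla P_{t-s}\chi_{e'}(e)\,h_s(e')\,\dd\bar N_s(e').
\]
The It\^o isometry and \eqref{eq:mass} give $\|\mathcal Sh\|_{\mathcal X_2}\le2^{-1/2}\|h\|_{\mathcal X_2}$. For $t\in I_l$, \eqref{eq:BDG2} gives
\[
\|(\mathcal Sh)_t(e)\|_4^2\le C\sum_{k\le l}\sum_{e'}\ \sup_{r\ge0,\,|r-(l-k)|\le1}(\nabla P_r\chi_{e'}(e))^2\,\Big(\int_{I_k}\E|h_s(e')|^4\,\dd s\Big)^{1/2}.
\]
Summing over $l$ and $e$ with the help of \eqref{eq:sup}, we get $\|\mathcal Sh\|_{\mathcal X_4}\le C\|h\|_{\mathcal X_4}$. Both bounds hold for complex-valued $h$.

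Conditional expectation onto the predictable $\sigma$-field, under $\P\otimes\dd s$, contracts every $\mathcal X_p$-norm. Composing with it, we extend $\mathcal S$ to the full mixed-norm spaces $\mathcal X_p=\ell^2(L^p(\Omega\times(0,1]))$, with the same bounds. By the Riesz--Thorin theorem for mixed norms \cite{BP}, the norm of $\mathcal S$ on $\mathcal X_p$ is at most $2^{-(1-\theta)/2}C^\theta$ when $\frac1p=\frac{1-\theta}2+\frac\theta4$. It is therefore at most $3/4$ for some $p_0=p_0(\kappa)>2$.

Now take $u_0=v$. The process $\eta$ is bounded, and $\eta=\nabla P_\cdot v+\mathcal S\eta$ by \eqref{eq:mild}. Hence $\|\eta\|_{\mathcal X_{p_0}}\le4\|\nabla P_\cdot v\|_{\mathcal X_{p_0}}\le C|v|$, by \eqref{eq:sup}. Jensen's inequality gives $\int_0^n\sum_e\|\eta_t(e)\|^2_{p_0}\,\dd t\le\|\eta\|^2_{\mathcal X_{p_0}}$. Let $n\to\infty$.
\end{proof}

The second lemma concerns the torus and will be used in Section \ref{sec:flu}. The case $p=2$ is proved in \cite{Sau2}.

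\begin{lemma}\label{lem:H1}
On $\T^d_\eps$, for every $p\in[2,\infty)$, we have $\sup_{t\ge0}\big\||\nabla u_t|\big\|_p\le C(p,d)\,|\nabla u_0|$.
\end{lemma}

\begin{proof}
Call the left-hand side $M$; it is finite. An update at $e$ changes the gradient only on edges touching $e$, and by at most $|\nabla v(e)|$. Hence $\sum_e\big||\nabla J_ev|^2-|\nabla v|^2\big|\le C|\nabla v|^2$. It follows that $\sum_e(|\nabla J_ev|^p-|\nabla v|^p)\le C|\nabla v|^p$, and Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\big\||\nabla K_rv|\big\|_p\le\ee^{Cr}|\nabla v| .
\end{equation}
Let $t>T$ and $K\coloneqq K_{t-T,t}$, and write $\nabla u_t=\nabla KP_{t-T}u_0+\nabla Ku^\circ_{t-T}$. Since $|\nabla P_su_0|\le|\nabla u_0|$, the first term has norm at most $\ee^{CT}|\nabla u_0|$.

For the second term, put $\omega(r)\coloneqq\max_e\||\nabla KP_r\chi_e|\|_p^2$. By translation invariance, $P_r\chi_e$ is a convex combination of translates of $\chi_e$. Thus \eqref{eq:dipole} gives $\omega(r)\le CT^{-2/p}$. Also, $K$ is a contraction, so Parseval's identity gives
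\[
\omega(r)\le C\max_e|P_r\chi_e|^2\le C\,\eps\sum_{x\in\T^1_\eps}\psi(x)\,\ee^{-2r\psi(x)}\le C(1+r)^{-3/2}.
\]
The last step uses $\psi(x)\asymp x^2$ on $[-\frac12,\frac12]$.

On $[0,t-T]$ we may add $K$ to the initial $\sigma$-field. By \eqref{eq:mild}, $\nabla Ku^\circ_{t-T}$ is then the stochastic integral of $h_s(e)=-\frac12\eta_s(e)\,\nabla KP_{t-T-s}\chi_e\in\R^E$. Minkowski's inequality with respect to $K$, conditionally on $\eta_s$, yields $\|\sum_e|h_s(e)|^2\|_{p/2}\le\omega(t-T-s)M^2$. Hence, by \eqref{eq:BDG1},
\[
\big\||\nabla Ku^\circ_{t-T}|\big\|_p^2\le CM^2\sum_{k\ge0}\min\{T^{-2/p},(1+k)^{-3/2}\}.
\]
This is at most $M^2/4$ for a suitable $T=T(p,d)$. Using \eqref{eq:gronwall} for $t\le T$, we conclude that $M\le\ee^{CT}|\nabla u_0|+M/2$.
\end{proof}

\section{Proof of Theorem \ref{th:grad}. Variance of squared gradients}\label{sec:var}

By homogeneity, we assume $L(u_0)=1$ in this section. We write $\|\cdot\|_{L^2}$ for the norm of $L^2(\bbY_t)$ and $|\cdot|_\HS$ for the Hilbert--Schmidt norm.

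\begin{proof}[Proof of \eqref{eq:var}]
We compute the Doob martingale of $\varGamma_t(g)$. Define
\[
(\mathcal Rg)_s(e)\coloneqq\int_s^t\sum_{e'}q_{r-s}(e,e')\,g_r(e')\,\dd r .
\]
By \eqref{eq:mass} and Schur's test, $\mathcal R$ has norm at most $1/2$ on $L^2(\bbY_t)$ and on $L^\infty(\bbY_t)$. So $\tilde g\coloneqq(I-\mathcal R)^{-1}g$ is bounded and $\|\tilde g\|_{L^2}\le2\|g\|_{L^2}$. Apply \eqref{eq:renewal} to the process started from $v$ at time $s$, multiply by $\tilde g$, and integrate. This gives
\[
\E\int_s^t\sum_eg_r(e)\,(\nabla K_{s,r}v(e))^2\,\dd r=\ip{v}{B_sv},\qquad B_s\coloneqq\int_s^t\sum_e\tilde g_r(e)\,P_{r-s}\chi_e\otimes P_{r-s}\chi_e\,\dd r .
\]
By the Markov property, $\E[\varGamma_t(g)\mid\cF_s]=\varGamma_s(g)+\ip{u_s}{B_su_s}$. This martingale is absolutely continuous between marks. At a mark $(s,e)$ it jumps by
\[
b_s(e)=-\eta_s(e)\,\big(\nabla y_s(e)+\ip{B_s\chi_e}{u^\circ_{s^-}}\big)+\tfrac14\,\eta_s(e)^2\,\ip{\chi_e}{B_s\chi_e},\qquad y_s\coloneqq B_sP_su_0 .
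\]
A continuous martingale of finite variation is constant, so $\varGamma_t(g)^\circ=\int_0^t\sum_eb_s(e)\,\dd\bar N_s(e)$. By \eqref{eq:moments} with $p=4$, and since $\sum_e|B_s\chi_e|^2\le2\kappa|B_s|^2_\HS$,
\begin{equation}\label{eq:var-split}
\Var(\varGamma_t(g))=\int_0^t\sum_e\E[b_s(e)^2]\,\dd s\le C\|\nabla y\|^2_{L^2}+C\int_0^t|B_s|^2_\HS\,\dd s .
\end{equation}
We have $y_s=\int_s^tP_{r-s}\nabla^*(\tilde g_r\nabla P_ru_0)\,\dd r$, so \eqref{eq:maxreg} gives $\|\nabla y\|_{L^2}\le2\|\tilde g\|_{L^2}$. For the last term in \eqref{eq:var-split}, we use $2ab\le a^2+b^2$ and then \eqref{eq:energy}:
\begin{align*}
|B_s|^2_\HS&=\int_s^t\!\!\int_s^t\sum_{e,e'}\tilde g_r(e)\,\tilde g_{r'}(e')\,\ip{P_{r-s}\chi_e}{P_{r'-s}\chi_{e'}}^2\,\dd r'\dd r\\
&\le\int_s^t\sum_e\tilde g_r(e)^2\int_s^t|\nabla P_{r'-s}P_{r-s}\chi_e|^2\,\dd r'\dd r\le\int_s^t\sum_e\tilde g_r(e)^2\,|P_{r-s}\chi_e|^2\,\dd r .
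\end{align*}
By \eqref{eq:mass}, the integral of the right-hand side over $s$ is at most $\|\tilde g\|^2_{L^2}$. This proves \eqref{eq:var}, and completes the proof of Theorem \ref{th:grad}.
\end{proof}

The second bound in \eqref{eq:moments} says that linear forms in $u_t^\circ$ fluctuate no more than they would for independent coordinates. The same is true of quadratic forms.

\begin{lemma}\label{lem:quadratic}
If $L(u_0)\le1$ and $B$ is a symmetric matrix, then $\Var\ip{u_t^\circ}{Bu_t^\circ}\le C|B|^2_\HS$.
\end{lemma}

\begin{proof}
By \eqref{eq:mild}, $s\mapsto P_{t-s}u^\circ_s$ is a martingale of finite variation which ends at $u_t^\circ$. Put $g_s(e)\coloneqq\frac14\ip{P_{t-s}\chi_e}{BP_{t-s}\chi_e}$. Integration by parts gives
\[
\ip{u_t^\circ}{Bu_t^\circ}=\int_0^t\sum_e\Big(g_s(e)\,\eta_s(e)^2-\eta_s(e)\,\ip{P_{t-s}BP_{t-s}\chi_e}{u^\circ_{s^-}}\Big)\dd\bar N_s(e)+\varGamma_t(g).
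\]
Both $|g_s(e)|$ and, by \eqref{eq:moments}, the $L^2(\P)$-norm of the integrand are at most $C|BP_{t-s}\chi_e|$. By the It\^o isometry, \eqref{eq:var} and \eqref{eq:energy}, the variance is at most
\[
C\int_0^t\sum_e|BP_r\chi_e|^2\,\dd r=C\sum_{x\in V}\int_0^t|\nabla P_rB\car_x|^2\,\dd r\le C|B|^2_\HS .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:BE}. Normal approximation}\label{sec:BE}

We regard $N$ as a Poisson point process on $\bbY_t$. The add-one operator is $D_zH\coloneqq H(N+\delta_z)-H(N)$. The Kabanov--Skorokhod integral of a bounded random field $h$ is
\[
\sko(h)\coloneqq\int h_z(N-\delta_z)\,N(\dd z)-\int h_z(N)\,\dd z .
\]
It equals the It\^o integral when $h$ is predictable. For bounded $H$ and $h$, the duality formula and the isometry for $\sko$ (see \cite{Last}) give
\begin{equation}\label{eq:malliavin}
\E[H\,\sko(h)]=\E\int h_z\,D_zH\,\dd z,\qquad \E[\sko(h)^2]\le\E\int h_z^2\,\dd z+\E\iint(D_{z'}h_z)^2\,\dd z'\dd z .
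\end{equation}

Given $f\in\R^V$ and $t>0$, define the \emph{backward process} and its gradient by
\[
v_s\coloneqq K^*_{s,t}f,\qquad\zeta_z\coloneqq\nabla v_s(e),\qquad z=(s,e)\in\bbY_t .
\]
We also write $\eta_z\coloneqq\eta_s(e)$. By time reversal, all estimates for $u$ and $\eta$ apply to $v$ and $\zeta$, with $f$ in place of $u_0$. Adding a mark at $z$ inserts a factor $J_e$. Hence, a.s.,
\begin{equation}\label{eq:DK}
D_zK_{r,r'}=-\tfrac12\,K_{s,r'}\,(\chi_e\otimes\chi_e)\,K_{r,s}\quad\text{for }r<s<r',\qquad D_z\ip{f}{u_t}=-\tfrac12\,\eta_z\zeta_z .
\end{equation}

Theorem \ref{th:BE} follows from the next three statements.

\begin{lemma}\label{lem:stein}
Let $F=\sko(a)$, where $F$ and $a$ are bounded and $\sigma\coloneqq\|F\|_2>0$. Put $S\coloneqq\int a_z\,D_zF\,\dd z$. Then
\[
\dK(F/\sigma,Z)\le\sigma^{-2}\big(\|S^\circ\|_2+2\,\|\sko(|a|\,DF)\|_2\big).
\]
\end{lemma}

\begin{proposition}\label{pr:kernel}
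For bounded deterministic $g$, we have $\Var\big(\int g_z\,\eta_z^2\,\zeta_z\,\dd z\big)\le CL(u_0)^4L(f)^2\|g\|^2_{L^2}$.
\end{proposition}

\begin{proposition}\label{pr:sko}
For bounded deterministic $g$, we have $\E[\sko(g\,|\eta|\,\eta\,\zeta)^2]\le CL(u_0)^4L(f)^2\|g\|^2_{L^2}$.
\end{proposition}

Here and in the next proof, the absolute value of a field is taken pointwise in $z$.

\begin{proof}[Proof of Theorem \ref{th:BE}]
Let $t\coloneqq\max_kt_k$. Let $\zeta^k$ be the backward gradient associated with $(f_k,t_k)$, extended by zero after $t_k$. By \eqref{eq:mild} and \eqref{eq:DK}, $F=\sko(a)$ with
\begin{equation}\label{eq:a}
a_z=-\tfrac12\,g_z\eta_z,\qquad g_z\coloneqq\sum_k\car_{s\le t_k}\nabla P_{t_k-s}f_k(e),\qquad D_zF=-\tfrac12\sum_k\eta_z\zeta^k_z .
\end{equation}
Thus $S=\frac14\sum_k\int g\,\eta^2\zeta^k\,\dd z$ and $|a|\,DF=-\frac14\sum_k|g|\,|\eta|\,\eta\,\zeta^k$. By \eqref{eq:energy}, $\|g\|_{L^2}\le\sum_k|f_k|$. Apply Lemma \ref{lem:stein}, and then the two propositions to each $k$.
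\end{proof}

\subsection{Stein's method}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
We follow the argument of \cite{SZ,LPY}. Let $W\coloneqq F/\sigma$. By \eqref{eq:malliavin}, $\E S=\sigma^2$. Let $\varphi$ be locally Lipschitz, and fix a locally bounded version of $\varphi'$. Then
\[
D_z\varphi(W)=\varphi'(W)\,D_zW+R_z,\qquad R_z\coloneqq\int_0^{D_zW}\big(\varphi'(W+r)-\varphi'(W)\big)\,\dd r,
\]
and \eqref{eq:malliavin} gives
\begin{equation}\label{eq:stein}
\E[W\varphi(W)-\varphi'(W)]=\sigma^{-2}\,\E[\varphi'(W)S^\circ]+\sigma^{-1}\,\E\int a_zR_z\,\dd z .
\end{equation}
Fix $x\in\R$. Let $\varphi$ be the bounded solution of $\varphi'(w)=w\varphi(w)+\car_{w\le x}-\P(Z\le x)$, with $\varphi'$ defined everywhere by this equation. By \cite[Lemma 2.3]{CGS}, $|\varphi'|\le1$, and $w\varphi(w)$ is increasing and bounded by $1$ in absolute value.

The function $\theta(w)\coloneqq w\varphi(w)+\car_{w>x}$ is increasing, $|\theta|\le2$, and $|\varphi'(w')-\varphi'(w)|\le|\theta(w')-\theta(w)|$. Therefore $|R_z|\le D_zW\,D_z\theta(W)$. So the absolute value of the last term in \eqref{eq:stein} is at most
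\[
\sigma^{-2}\,\E\int|a_z|\,D_zF\,D_z\theta(W)\,\dd z=\sigma^{-2}\,\E[\theta(W)\,\sko(|a|\,DF)]\le2\sigma^{-2}\|\sko(|a|\,DF)\|_2 .
\]
The left-hand side of \eqref{eq:stein} equals $\P(Z\le x)-\P(W\le x)$, and the lemma follows.
\end{proof}

\subsection{Proofs of the two propositions}
By homogeneity, assume $L(u_0)=L(f)=1$. By \eqref{eq:moments}, every moment of $\eta_z$ and of $\zeta_z$ is then bounded uniformly in $z$. Throughout, $z=(s,e)$ and $z'=(s',e')$.

\begin{proof}[Proof of Proposition \ref{pr:kernel}]
Since $\eta_z$ and $\zeta_z$ are independent, the centered integral is $S_1+S_2+S_3$, where
\[
S_1\coloneqq\int g_z\,\E[\zeta_z]\,(\eta_z^2)^\circ\,\dd z,\qquad S_2\coloneqq\int g_z\,\E[\eta_z^2]\,\zeta^\circ_z\,\dd z,\qquad S_3\coloneqq\int g_z\,(\eta_z^2)^\circ\,\zeta_z^\circ\,\dd z .
\]

\emph{The terms $S_1$ and $S_2$.} As $|\E\zeta_z|\le1$, \eqref{eq:var} gives $\E S_1^2\le C\|g\|_{L^2}^2$. Next, let $j$ be deterministic and let $y$ be as in \eqref{eq:maxreg}. By \eqref{eq:mild} and Fubini's theorem,
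\[
\int j_z\,\eta^\circ_z\,\dd z=-\frac12\int_0^t\sum_e\nabla y_s(e)\,\eta_s(e)\,\dd\bar N_s(e).
\]
By \eqref{eq:maxreg}, this has second moment at most $C\|j\|^2_{L^2}$. The same holds for $\zeta$ by time reversal. Taking $j_z=g_z\E[\eta_z^2]$ gives $\E S_2^2\le C\|g\|^2_{L^2}$.

\emph{Factorization of $S_3$.} Let $s<s'$ and $K\coloneqq K_{s,s'}$. Given $K$, the pair $(\eta_z,\eta_{z'})$ is a.s.\ a function of $u_s$, and the pair $(\zeta_z,\zeta_{z'})$ is a function of $v_{s'}$. Moreover, $u_s$, $K$ and $v_{s'}$ are independent. Set
\[
X_{z,z'}\coloneqq\E[(\eta_z^2)^\circ(\eta_{z'}^2)^\circ\mid K],\qquad Y_{z,z'}\coloneqq\E[\zeta_z^\circ\zeta^\circ_{z'}\mid K].
\]
Then
\[
\E S_3^2=2\iint_{s<s'}g_zg_{z'}\,\E[X_{z,z'}Y_{z,z'}]\,\dd z\,\dd z'\le\iint_{s<s'}\big(g_z^2\,\E X_{z,z'}^2+g_{z'}^2\,\E Y^2_{z,z'}\big)\,\dd z\,\dd z' .
\]
It remains to prove that
\begin{equation}\label{eq:XY}
\sup_{z'}\int_{s<s'}\E Y^2_{z,z'}\,\dd z\le C,\qquad\sup_z\int_{s'>s}\E X^2_{z,z'}\,\dd z'\le C .
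\end{equation}

\emph{The bound on $Y$.} We have $\zeta_z=\ip{K\chi_e}{v_{s'}}$, and $\zeta_{z'}^\circ$ is centered. Hence $Y_{z,z'}=\nabla K^*_{s,s'}c'(e)$, where the vector $c'\coloneqq\E[\zeta^\circ_{z'}v^\circ_{s'}]$ depends only on $z'$. By \eqref{eq:moments}, $|c'|^2=\E[\zeta^\circ_{z'}\ip{c'}{v^\circ_{s'}}]\le C|c'|$, so $|c'|\le C$. The first bound in \eqref{eq:XY} now follows from time reversal and \eqref{eq:energy}.

\emph{The bound on $X$.} Put $w\coloneqq K^*\chi_{e'}$, so that $\eta_{z'}=\ip{w}{P_su_0}+\ip{w}{u_s^\circ}$ a.s. Expanding the square, we find
\begin{equation}\label{eq:X}
X_{z,z'}=2\,\nabla K_{s,s'}P_su_0(e')\;\nabla K_{s,s'}c(e')+\ip{w}{Bw},
\end{equation}
where $c\coloneqq\E[(\eta_z^2)^\circ u_s^\circ]$ and $B\coloneqq\E[(\eta_z^2)^\circ\,u_s^\circ\otimes u_s^\circ]$ depend only on $z$. As before, $|c|\le C$. By Lemma \ref{lem:quadratic},
\[
|B|_\HS^2=\Cov\big(\eta_z^2,\ip{u_s^\circ}{Bu_s^\circ}\big)\le C|B|_\HS,
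\]
so $|B|_\HS\le C$.

Since $L(P_su_0)\le1$, \eqref{eq:moments} and H\"older's inequality bound the second moment of the first term in \eqref{eq:X} by $C\|\nabla K_{s,s'}c(e')\|^2_{p_0}$. By Lemma \ref{lem:meyers}, its integral over $z'$ is at most $C|c|^2$. For the second term, $|w|^2\le2$ gives
\[
\ip{w}{Bw}^2\le2|Bw|^2=2\sum_{x\in V}\big(\nabla K_{s,s'}B\car_x(e')\big)^2 .
\]
By \eqref{eq:energy}, the expectation of the right-hand side has integral at most $4|B|^2_\HS$ over $z'$. This proves \eqref{eq:XY} and the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sko}]
Let $h_z\coloneqq|\eta_z|\,\eta_z\,\zeta_z$. Since $\E h_z^2\le C$, by \eqref{eq:malliavin} it suffices to show that $\int\E(D_{z'}h_z)^2\,\dd z'\le C$ for every $z$.

If $s'<s$, then $D_{z'}\zeta_z=0$. By \eqref{eq:DK}, $D_{z'}\eta_z=-\frac12H\eta_{z'}$ with $H\coloneqq\ip{\chi_e}{K_{s',s}\chi_{e'}}$. As $|H|\le2$, we get
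\[
|D_{z'}h_z|\le|H|\,|\eta_{z'}|\,(|\eta_z|+|\eta_{z'}|)\,|\zeta_z| .
\]
If $s'>s$, then $D_{z'}\eta_z=0$ and $|D_{z'}h_z|\le|H|\,\eta_z^2\,|\zeta_{z'}|$, now with $H\coloneqq\ip{\chi_{e'}}{K_{s,s'}\chi_e}$.

In both cases $H$ has the law of $\nabla K_{|s-s'|}\chi_e(e')$. H\"older's inequality gives $\E(D_{z'}h_z)^2\le C\|\nabla K_{|s-s'|}\chi_e(e')\|^2_{p_0}$. We conclude by Lemma \ref{lem:meyers} with $v=\chi_e$.
\end{proof}

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

From now on, $G=\T^d_\eps$ and $\kappa=2d$. For an edge $e$, let $i(e)\in\{1,\dots,d\}$ be its direction and $x_e\in\T^d$ its midpoint.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{th:rate}(a)]
Total mass is conserved, so adding a constant to $f_k$ does not change $F^\eps$. We may thus assume $f_k(0)=0$, and then $|f_k|\le d\,\eps^{-d/2}\,\Lip(f_k)$. Apply Theorem \ref{th:BE} to $F=\eps^{1-d/2}F^\eps$, for which $\sigma^2=\eps^{2-d}\sigma_\eps^2$. Since $L=\eps\,\Lip$, the resulting power of $\eps$ is $\eps^{d-2}\,\eps^3\,\eps^{-d/2}=\eps^{d/2+1}$.
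\end{proof}

For (b), we need a rate in the convergence of the mean squared gradients established in \cite[Theorem 4]{Sau2}. We use the following lemma, proved in the Appendix. In it, $|x_e-x_{e'}|$ is the distance on $\T^d$.

\begin{lemma}\label{lem:q}
There is $C=C(d)$ such that, for every edge $e$ and direction $j$,
\[
\int_0^\infty\sum_{e'}q_r(e,e')\big(r+\eps^{-2}|x_e-x_{e'}|^2\big)\dd r\le C,\qquad\bigg|\int_0^\infty\!\sum_{e':\,i(e')=j}\!q_r(e,e')\,\dd r-\mathsf Q_{i(e)j}\bigg|\le C\eps^2 .
\]
\end{lemma}

\begin{proposition}\label{pr:mean}
In the setting of Theorem \ref{th:rate}(b), $\sigma_\eps^2=\Var(F^0)+O(\eps^2)$.
\end{proposition}

\begin{proof}
Let $t\coloneqq\max_kt_k$. For smooth $f$, uniformly over $s\le t$ and $e$,
\begin{equation}\label{eq:consistency}
\eps^{-1}\nabla P_{s/\eps^2}f(e)=\partial_{i(e)}\mathsf P_sf(x_e)+O(\eps^2).
\end{equation}
Indeed, on the edges of a fixed direction, the left-hand side solves the discrete heat equation. By Taylor's formula, $\partial_{i(e)}\mathsf P_sf(x_e)$ solves it up to an error $O(\eps^2)$, and the initial values differ by $O(\eps^2)$. The maximum principle gives \eqref{eq:consistency}.

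Let $U_s(e)\coloneqq\eps^{-2}\,\E[(\nabla u^\eps_s(e))^2]$ and $b_s(e)\coloneqq(\partial_{i(e)}\rho_s(x_e))^2$. By \eqref{eq:renewal} and \eqref{eq:consistency},
\[
U=b+\mathcal QU+O(\eps^2),\qquad(\mathcal QU)_s(e)\coloneqq\int_0^{s/\eps^2}\sum_{e'}q_r(e,e')\,U_{s-\eps^2r}(e')\,\dd r .
\]
By the symmetries of the torus, $\bar q_r\coloneqq\sum_{e'}q_r(e,e')$ does not depend on $e$. By \eqref{eq:mass}, $\mathcal Q$ therefore has norm at most $1/2$ with respect to $\|U\|_\star\coloneqq\int_0^t\max_e|U_s(e)|\,\dd s$.

The smooth functions $\Theta^i_s\coloneqq\sum_j\mathsf A_{ij}(\partial_j\rho_s)^2$ satisfy $\Theta^i=(\partial_i\rho)^2+\sum_j\mathsf Q_{ij}\Theta^j$. Put $\Theta_s(e)\coloneqq\Theta_s^{i(e)}(x_e)$. In $(\mathcal Q\Theta)_s(e)$, we replace $\Theta^{i(e')}_{s-\eps^2r}(x_{e'})$ by $\Theta^{i(e')}_s(x_e)$. The point reflection through $x_e$ preserves $q_r(e,\cdot)$ and the directions of edges. So the first-order spatial terms cancel, and by Lemma \ref{lem:q} the replacement costs $O(\eps^2)$. We then extend the time integral to infinity and use Lemma \ref{lem:q} again:
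\[
(\mathcal Q\Theta)_s(e)=\sum_j\mathsf Q_{i(e)j}\,\Theta^j_s(x_e)+O\Big(\eps^2+\int_{s/\eps^2}^\infty\bar q_r\,\dd r\Big).
\]
The integral over $s$ of the last term is at most $\eps^2\int_0^\infty r\,\bar q_r\,\dd r\le C\eps^2$. Hence $\|(I-\mathcal Q)(U-\Theta)\|_\star=O(\eps^2)$, and so $\|U-\Theta\|_\star=O(\eps^2)$.

Finally, by \eqref{eq:mild},
\[
\sigma_\eps^2=\frac14\int_0^t\eps^d\sum_eU_s(e)\Big(\sum_k\car_{s\le t_k}\,\eps^{-1}\nabla P_{(t_k-s)/\eps^2}f_k(e)\Big)^2\dd s .
\]
Replace $U$ by $\Theta$, use \eqref{eq:consistency}, and replace the Riemann sums of smooth periodic functions by integrals. Each step costs $O(\eps^2)$, and by \eqref{eq:limit} the result is $\Var(F^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}(b)]
Combine part (a) and Proposition \ref{pr:mean} with the elementary estimate
\begin{equation}\label{eq:gauss}
\dK(\sqrt r\,Z,Z)\asymp|r-1|,\qquad r\in[\tfrac12,2].
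\end{equation}
It is applied with $r=\sigma_\eps^2/\Var(F^0)$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{th:rate}(c)]
Here constants may depend on $t$ and $d$. Put $\Lambda\coloneqq\eps^{-(d+2)}$ and $\phi\coloneqq\eps^{-1}f|_{\T_\eps^d}$, so that $L(\phi)\le2\pi$ and $|\phi|^2=\Lambda/2$. Consider the process started from $\phi$, and set $F_s\coloneqq\ip{\phi}{(K_{s/\eps^2}\phi)^\circ}=\Lambda^{1/2}\,\cY_s^\eps(f)$. By \eqref{eq:limit},
\begin{equation}\label{eq:cos}
\Var(\cY_s(f))=c_0\,s\,\ee^{-4\pi^2s}\quad\text{for some }c_0=c_0(d)>0 .
\end{equation}
Proposition \ref{pr:mean} then gives $\E F_s^2\asymp\Lambda$ for $s\in\{t,2t\}$ and small $\eps$.

\emph{Step 1: third moments.} Let $T\coloneqq t/\eps^2$. We have $P_T\phi=\vartheta\phi$ with $\vartheta\coloneqq\ee^{-T\psi(\eps)}\in[\ee^{-2\pi^2t},1]$. The vectors $X\coloneqq(K_T\phi)^\circ$ and $X'\coloneqq(K^*_{T,2T}\phi)^\circ$ are independent, centered and identically distributed. Writing $\ip{\phi}{K_{2T}\phi}=\ip{\vartheta\phi+X'}{\vartheta\phi+X}$, we find
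\begin{equation}\label{eq:midpoint}
F_{2t}=\vartheta\,\ip\phi X+\vartheta\,\ip\phi{X'}+\ip X{X'},\qquad F_t=\ip\phi X .
\end{equation}
Let $\Sigma\coloneqq\E[X\otimes X]$. Expanding the cube gives
\[
\E F_{2t}^3-2\vartheta^3\,\E F_t^3=6\vartheta^2\,\big|\E[F_tX]\big|^2+6\vartheta\,\Cov\big(F_t,\ip X{\Sigma X}\big)+\sum_{x,y,w\in V}\big(\E[X(x)X(y)X(w)]\big)^2 .
\]
The last term is nonnegative. The first is at least $c\Lambda$, because $|\E[F_tX]|\ge\E F_t^2/|\phi|$. By \eqref{eq:moments}, $\Sigma$ has bounded operator norm, so $|\Sigma|_\HS\le C\eps^{-d/2}$. By Lemma \ref{lem:quadratic}, the second term is then $O(\Lambda^{1/2}\eps^{-d/2})=O(\eps\Lambda)$.

Hence, for small $\eps$, there is $s\in\{t,2t\}$ with $|\E F_s^3|\ge c\Lambda$. For this $s$, put $\sigma\coloneqq\|F_s\|_2$ and $W\coloneqq F_s/\sigma$. Then
\begin{equation}\label{eq:skew}
|\E W^3|\ge c_1\Lambda^{-1/2}.
\end{equation}

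\emph{Step 2: from the third moment to the Kolmogorov distance.} Let $\tau$ be smooth and even, with $\tau=0$ on $[-1,1]$ and $\tau=1$ outside $[-2,2]$. For $n\ge1$, let $\varphi(w)\coloneqq w^2\tau(w/n)$. Then $|\varphi'(w)|\le Cw^2/n$ and $|\varphi''(w)|\le C|w|/n$.

We apply \eqref{eq:stein} to $F_s$ with this $\varphi$. By \eqref{eq:moments} and \eqref{eq:a}, every moment of $W$, $a_z$ and $D_zF_s$ is bounded. By Proposition \ref{pr:kernel}, $\|S^\circ\|_2\le C\Lambda^{1/2}$. The set $\bbY_{2T}$ has measure $2td\Lambda$, and $|R_z|\le Cn^{-1}(D_zW)^2(|W|+|D_zW|)$. Therefore
\[
\big|\E[W\varphi(W)-\varphi'(W)]\big|\le Cn^{-1}\big(\sigma^{-2}\Lambda^{1/2}+\sigma^{-3}\Lambda\big)\le Cn^{-1}\Lambda^{-1/2}.
\]
Fix $n$, independent of $\eps$, so that the right-hand side is at most $\frac12c_1\Lambda^{-1/2}$. The function
\[
h(w)\coloneqq w^3-2w-\big(w\varphi(w)-\varphi'(w)\big)
\]
is smooth, odd and compactly supported. By \eqref{eq:skew}, $|\E h(W)|\ge\frac12c_1\Lambda^{-1/2}$. For any centered Gaussian variable $Z'$ we have $\E h(Z')=0$, so $|\E h(W)|\le\|h'\|_{L^1(\R)}\,\dK(W,Z')$. Thus $\dK(W,Z')\ge c\,\eps^{d/2+1}$, whatever the variance of $Z'$. This proves the first inequality in (c), and also the second when $d\le2$.

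\emph{Step 3: the second inequality for $d\ge3$.} Let $r_s\coloneqq\Var(\cY^\eps_s(f))/\Var(\cY_s(f))$, which tends to $1$ as $\eps\to0$. The three terms in \eqref{eq:midpoint} are orthogonal, so $\E F_{2t}^2\ge2\vartheta^2\,\E F_t^2$. By \eqref{eq:cos} and the Taylor expansion of $\psi$, for small $\eps$,
\[
r_{2t}/r_t\ge\exp\big(2t\,(2\pi^2-\eps^{-2}\psi(\eps))\big)\ge1+c\,\eps^2 .
\]
Hence $|r_s-1|\ge c\,\eps^2$ for some $s\in\{t,2t\}$. By \eqref{eq:gauss} and part (a), $\dK(\cY_s^\eps(f),\cY_s(f))\ge c\,\eps^2-C\eps^{d/2+1}$. Since $d\ge3$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{th:flu}}\label{sec:flu}

\subsection{Main estimates}
The field $\cY^\eps$ is linear in $u_0^\eps$, and $\cY^\eps(\phi_0)=0$. The other modes are controlled as follows.

\begin{proposition}[Maximal inequality]\label{pr:max}
For every $\gamma>0$ there is $C=C(d,\gamma)$ such that, for all $m\ne0$, $\beta\in[0,1]$, $t_0>0$ and $u_0^\eps$,
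\begin{align}
\E\sup_{t\ge0}|\cY^\eps_t(\phi_m)|^2&\le C\,|m|^{2-2\beta+\gamma}\,\|u_0^\eps\|^2_{\beta,\eps},\label{eq:max1}\\
\E\sup_{t\ge t_0}|\cY^\eps_t(\phi_m)|^2&\le C\,(1+t_0^{-1})\,|m|^{\gamma}\,\|u_0^\eps\|^2_{0,\eps}.\label{eq:max2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $u_0^\eps$ has mean zero. On $\T^d_\eps$ we have $-\frac12\Delta\phi_m=\eps^2\lambda\,\phi_m$, where $\lambda\coloneqq\eps^{-2}\sum_i\psi(\eps m_i)$. If $\lambda=0$, then $\phi_m$ is constant on $\T^d_\eps$ and there is nothing to prove. Otherwise,
\[
8\le\lambda\le\min\{2\pi^2|m|^2,\,2d\eps^{-2}\},\qquad|\nabla\phi_m(e)|^2\le2\eps^2\lambda .
\]
Let $\mathcal M_t\coloneqq-\frac12\eps^{d/2-1}\int_0^{t/\eps^2}\sum_e\nabla\phi_m(e)\,\eta_s(e)\,\dd\bar N_s(e)$. By \eqref{eq:mild},
\begin{equation}\label{eq:OU}
\cY^\eps_t(\phi_m)=\int_0^t\ee^{-\lambda(t-s)}\,\dd\mathcal M_s=\ee^{-\lambda t}\mathcal M_t+\lambda\int_0^t\ee^{-\lambda(t-s)}(\mathcal M_t-\mathcal M_s)\,\dd s .
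\end{equation}
All nonzero eigenvalues of $-\frac12\eps^{-2}\Delta$ are at least $8$. Using \eqref{eq:AL} twice, we get
\begin{equation}\label{eq:tail}
\E|\mathcal M_\infty-\mathcal M_s|^2\le\lambda\,\E\|u^\eps_s\|^2_{0,\eps}\le\lambda\,\ee^{-8s}\,\|u^\eps_0\|^2_{0,\eps}.
\end{equation}
By \eqref{eq:OU}, $\sup_t|\cY_t^\eps(\phi_m)|\le2\sup_t|\mathcal M_t|$. Doob's inequality now proves \eqref{eq:max1} for $\beta=0$.

For $\beta=1$, let $O_j\coloneqq\sup_{t\in[j/\lambda,(j+1)/\lambda]}|\mathcal M_t-\mathcal M_{j/\lambda}|$. Then $|\mathcal M_t-\mathcal M_s|\le(3+\lambda|t-s|)\sup_jO_j$, so \eqref{eq:OU} gives $\sup_t|\cY^\eps_t(\phi_m)|\le4\sup_jO_j$. In microscopic time, each of these intervals has length $(\eps^2\lambda)^{-1}\ge1/(2d)$. It therefore meets at most $C(\eps^2\lambda)^{-1}$ of the intervals $I_k$. By \eqref{eq:BDG1} and Lemma \ref{lem:H1}, for every $p\ge2$,
\[
\|O_j\|_p^2\le C\,\eps^{d-2}\cdot\eps^2\lambda\cdot(\eps^2\lambda)^{-1}\,|\nabla u_0^\eps|^2\le C\|u_0^\eps\|^2_{1,\eps}.
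\]
We use this bound for $j<\lambda^2$. For the remaining indices we use Doob's inequality and \eqref{eq:tail}. This yields
\[
\E\sup_jO_j^2\le\Big(\sum_{j<\lambda^2}\E O_j^p\Big)^{2/p}+\sum_{j\ge\lambda^2}\E O_j^2\le C\lambda^{4/p}\,\|u_0^\eps\|^2_{1,\eps}+4\lambda\,\ee^{-8\lambda}\,\|u_0^\eps\|^2_{0,\eps}.
\]
Choosing $p\ge8/\gamma$ proves \eqref{eq:max1} for $\beta=1$.

For general $\beta$, write $u_0^\eps=v+w$, where $v$ is the component of $u_0^\eps$ in the eigenspaces of $I-\eps^{-2}\Delta$ with eigenvalues at most $|m|^2$. Then $\|v\|_{1,\eps}\le|m|^{1-\beta}\|u_0^\eps\|_{\beta,\eps}$ and $\|w\|_{0,\eps}\le|m|^{-\beta}\|u_0^\eps\|_{\beta,\eps}$. The two cases above and linearity give \eqref{eq:max1}.

We turn to \eqref{eq:max2}. By \eqref{eq:energy}, there is a deterministic $s\le t_0/2$ with $\E\|u_s^\eps\|^2_{1,\eps}\le(1+4/t_0)\|u_0^\eps\|^2_{0,\eps}$. For $t\ge t_0$,
\[
\cY_t^\eps(\phi_m)=\ee^{-\lambda(t-s)}\,\cY^\eps_s(\phi_m)+\int_s^t\ee^{-\lambda(t-r)}\,\dd\mathcal M_r .
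\]
By \eqref{eq:tail}, the supremum of the first term has second moment at most $\lambda\ee^{-\lambda t_0}\|u_0^\eps\|^2_{0,\eps}\le t_0^{-1}\|u_0^\eps\|^2_{0,\eps}$. Given $u^\eps_s$, the second term is the $m$-th mode of the fluctuation field started from $u_s^\eps$. We bound it by \eqref{eq:max1} with $\beta=1$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{th:flu}(a), (b)]
We start with (a). Choose $\gamma>0$ such that $\sum_{m\ne0}|m|^{2-2\beta+\gamma-2\alpha}<\infty$. Let $\pi_n$ be the projection onto the Fourier modes $|m|\le n$, and put $\rho_0^n\coloneqq\pi_n\rho_0$. Indicating the initial datum in square brackets, define
\[
\cY^{\eps,n}\coloneqq\pi_n\,\cY^\eps\big[\rho_0^n|_{\T^d_\eps}\big],\qquad\cY^n\coloneqq\pi_n\,\cY[\rho^n_0].
\]
The map $\pi_n$ is continuous between any two Sobolev spaces. By \cite[Theorem 1]{Sau2}, $\cY^{\eps,n}\Rightarrow\cY^n$ in $\cD([0,\infty);H^{-\alpha})$ for each $n$.

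By Jensen's inequality, $\|\Pi_\eps\rho\|_{\beta,\eps}\le C\|\rho\|_{H^\beta}$ for $\beta\in\{0,1\}$, and by interpolation the same holds for $\beta\in[0,1]$. For smooth $\rho$, we also have $\|\Pi_\eps\rho-\rho|_{\T^d_\eps}\|_{1,\eps}\to0$. Hence
\[
\limsup_{\eps\to0}\big\|u_0^\eps-\rho_0^n|_{\T_\eps^d}\big\|_{\beta,\eps}\le C\|\rho_0-\rho_0^n\|_{H^\beta}.
\]
By linearity and \eqref{eq:max1},
\begin{equation}\label{eq:approx}
\limsup_{\eps\to0}\E\sup_{t\ge0}\|\cY_t^\eps-\cY_t^{\eps,n}\|^2_{H^{-\alpha}}\le C\|\rho_0-\rho^n_0\|_{H^\beta}^2+C\|\rho_0\|^2_{H^\beta}\sum_{|m|>n}|m|^{2-2\beta+\gamma-2\alpha},
\end{equation}
and the right-hand side vanishes as $n\to\infty$.

For a smooth profile $\rho$, \cite[Theorem 1]{Sau2} and lower semicontinuity transfer \eqref{eq:max1} to $\cY[\rho]$, with $\|\rho\|_{H^\beta}$ on the right. By linearity, $(\cY^n)_n$ is then a Cauchy sequence for the norm $(\E\sup_t\|\cdot\|^2_{H^{-\alpha}})^{1/2}$. Its limit is continuous, and it is a version of \eqref{eq:limit} by the It\^o isometry. Together with \eqref{eq:approx}, the approximation theorem \cite[Theorem 3.2]{Bil} gives $\cY^\eps\Rightarrow\cY$.

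For (b), repeat the argument on $[t_0,\infty)$, with \eqref{eq:max2} in place of \eqref{eq:max1}. Restriction to $[t_0,\infty)$ preserves the convergence $\cY^{\eps,n}\Rightarrow\cY^n$, because $\cY^n$ is continuous.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th:flu}(c)]
Put $\mathcal E(s)\coloneqq\sum_j\|\partial_j\rho_s\|^2_{L^2(\T^d)}$. Since all entries of $\mathsf A$ are positive, \eqref{eq:limit} gives
\begin{equation}\label{eq:lower}
\E|\cY_t(\phi_m)|^2\asymp|m|^2\int_0^t\ee^{-4\pi^2|m|^2(t-s)}\,\mathcal E(s)\,\dd s .
\end{equation}
By the zero-one law and Fernique's theorem, a measurable $[0,\infty]$-valued seminorm of a centered Gaussian sequence is either a.s.\ infinite or square integrable. So it suffices to show that the relevant second moments are infinite.

Let $\alpha<d/2+1-\beta$. We may assume $\alpha\ge0$. Take $\rho_0\coloneqq\sum_{k\ge1}k^{-1}2^{-\beta k}\cos(2\pi2^kx^1)\in H^\beta$. For $s\le4^{-k}$, we have $\mathcal E(s)\ge c\,k^{-2}4^{(1-\beta)k}$. Summing \eqref{eq:lower} over $2^{k-1}<|m|\le2^k$ gives
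\[
\E\|\cY_{4^{-k}}\|^2_{H^{-\alpha}}\ge c\,k^{-2}\,2^{k(d+2-2\alpha-2\beta)}\xrightarrow{k\to\infty}\infty .
\]
This proves the first claim.

If $\rho_0$ is not constant and $t>0$, then $\mathcal E(s)\ge\mathcal E(t)>0$ for $s\le t$. So \eqref{eq:lower} is bounded below uniformly over $m\ne0$, and $\E\|\cY_t\|^2_{H^{-d/2}}=\infty$. This proves the second claim.

Finally, $\int_r^t\mathcal E(s)\,\dd s=\|\rho_r\|_{L^2}^2-\|\rho_t\|^2_{L^2}$. If $\rho_0\notin L^2$, this diverges as $r\downarrow0$, and the right-hand side of \eqref{eq:lower} is infinite.
\end{proof}

\appendix
\section*{Appendix. Proof of Lemma \ref{lem:q}}

Fix $e$ and let $v_r\coloneqq P_r\chi_e$, so that $q_r(e,e')=\frac14(\nabla v_r(e'))^2$. Integrating by parts and using \eqref{eq:mass}, we get $\int_0^\infty r\,|\nabla v_r|^2\,\dd r\le\int_0^\infty|v_r|^2\,\dd r\le1$. This bounds the time moment.

For the spatial moment, let $\varrho(x)$ be the graph distance from $x$ to the nearer endpoint of $e$. On an edge $e'=(x,y)$,
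\[
\nabla(\varrho^2v)(e')\,\nabla v(e')=(\nabla(\varrho v)(e'))^2-(\nabla\varrho(e'))^2\,v(x)\,v(y).
\]
Since $|\nabla\varrho(e')|\le1$, it follows that $\frac{\dd}{\dd r}|\varrho v_r|^2\le-|\nabla(\varrho v_r)|^2+d\,|v_r|^2$. As $\varrho v_0=0$, we obtain $\int_0^\infty|\nabla(\varrho v_r)|^2\,\dd r\le d$. Now use
\[
|\varrho(x)\,\nabla v_r(e')|\le|\nabla(\varrho v_r)(e')|+|v_r(y)|,\qquad\eps^{-1}|x_e-x_{e'}|\le\varrho(x)+1,
\]
together with \eqref{eq:mass}. This proves the first claim.

For the second claim, let $i=i(e)$, and let $\Psi$ be the integrand in \eqref{eq:QA}, with $\Psi(0)\coloneqq0$. By Parseval's identity,
\[
\int_0^\infty\sum_{e':\,i(e')=j}q_r(e,e')\,\dd r=\int_0^\infty\eps^d\sum_{x\in\T^d_\eps}\psi(x^i)\,\psi(x^j)\,\ee^{-2r\sum_l\psi(x^l)}\,\dd r=\frac{\eps^d}2\sum_{x\in\T_\eps^d}\Psi(x).
\]
The function $\Psi$ is smooth away from the origin. Near the origin, its derivatives of order $k\le2$ are $O(|x|^{2-k})$. Hence $\Psi$ has a Lipschitz gradient on $\T^d$, and the midpoint rule shows that the right-hand side equals $\mathsf Q_{ij}+O(\eps^2)$. \qed

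\end{document}
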